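# A short proof of the classification of automorphic $\mathfrak{sl}_2$ algebras on complex tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knibbeler, Lombardo and Oelen classified the Lie algebras of equivariant meromorphic maps from a complex torus to $\mathfrak{sl}_2(\mathbb C)$ by constructing a basis for each possible symmetry group. We give a short proof that needs neither a list of groups nor explicit intertwiners. A dimension count gives a nilpotent invariant, and averaging turns it into an invariant with eigenvalues $\pm1$. The bracket is then read off from orders of vanishing. The argument works in every genus and for any number of punctures.

## 1. Results and background

Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2=\mathfrak{sl}_2(\mathbb C)$. Let a finite group $\Gamma$ act faithfully on a compact connected Riemann surface $X$ by biholomorphisms, and faithfully on $\mathfrak{sl}_2$ by automorphisms. Remove a nonempty finite $\Gamma$-stable set from $X$ and call the complement $U$. We write

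- $\mathcal O$ for the ring of meromorphic functions on $X$ that are holomorphic on $U$;
- $R=\mathcal O^\Gamma$ for the corresponding ring of the quotient $Y=U/\Gamma$;
- $B\subset Y$ for the set of branch points of $U\to Y$;
- $I\subset R$ for the ideal of functions vanishing on $B$, so that $I=R$ if $B$ is empty.

The *automorphic Lie algebra* is
$$\mathfrak A=\{M\in\mathfrak{sl}_2(\mathcal O): M(\gamma z)=\gamma M(z)\text{ for all }\gamma\in\Gamma,\ z\in U\}.$$

**Theorem 1.** *As a Lie algebra over $R$, $\mathfrak A$ is isomorphic to*
$$\mathfrak L(R,I)=Re\oplus Rh\oplus If\ \subset\ \mathfrak{sl}_2(R).$$

For a nonzero polynomial $p$, put $\mathfrak L_p=\mathfrak L(\mathbb C[x],(p))$. It has the $\mathbb C[x]$-basis $E=e$, $H=h$, $F=pf$, with
$$[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=pH.$$
Let $p_\tau=4x^3-g_2(\tau)x-g_3(\tau)$. The algebras appearing in [KLO] are
$$\mathfrak C_\tau=\mathfrak{sl}_2\otimes\mathbb C[x,y]/(y^2-p_\tau),\qquad \mathfrak S_\tau=\mathfrak L_{p_\tau},$$
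and the Onsager algebra $\mathfrak O$, whose definition is recalled in Section 4.

**Theorem 2.** *Let $X=T$ be a complex torus and $U=T\setminus\Gamma\cdot0$. Let $t(\Gamma)$ be the subgroup generated by the elements without fixed points, $\ell$ its index in $\Gamma$, and $[\tau]$ the modulus of the torus $T/t(\Gamma)$. Exactly one of the following holds.*

| Case | $\ell$ | Stabiliser of $0$ | Number of branch points | $\mathfrak A$ |
|---|---|---|---|---|
| (a) | $1$ | trivial | $0$ | $\mathfrak C_\tau$ |
| (b) | $\ge3$ | nontrivial | $2$ | $\mathfrak O$ |
| (c) | $2$ | nontrivial | $3$ | $\mathfrak S_\tau$ |
| (d) | $\ge3$ | trivial | $3$ | $\mathfrak S_{\tau'}$ |
| (e) | $2$ | trivial | $4$ | $\mathfrak L_p$ with $\deg p=4$ |

*In (b)–(e) we have $Y\cong\mathbb C$. In (d), $[\tau']$ is the modulus of the double cover of $T/\Gamma$ branched at $B$ and at the puncture. In (e), $p=\prod_{b\in B}(x-b)$.*

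### Relation to the theorem of Knibbeler, Lombardo and Oelen

Rows (a)–(c) are the classification [KLO, Theorem 1.1]. That paper works with the convention that $\Gamma$ is the semidirect product of a group of translations and a group of rotations *about $0$* (see its Sections 4 and 6). The stabiliser of $0$ then has order $\ell$, so only (a)–(c) occur.

The convention is not repeated in the statement of their theorem, but some such hypothesis is necessary. For example, the involution $z\mapsto\frac12-z$ of $\mathbb C/(\mathbb Z+\mathbb Z\tau)$ has four fixed points. None lies in the orbit $\{0,\frac12\}$, so there are four branch points. Theorem 2 assumes no normalisation, and rows (d) and (e) describe all the remaining actions.

### Previous proofs

The only complete proof of the classification known to me is that of [KLO], which builds on Oelen's thesis [Oe]. It lists the finite groups acting on both $T$ and $\mathfrak{sl}_2$ and classifies their actions. It then builds bases from elliptic function identities, separately for odd and even cyclic translation groups, dihedral groups, rotation groups, $C_2\times C_2$ and $A_4$.

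Lombardo and Oelen [LO] later gave a more transparent theta function construction for $C_2\times C_2$ acting by translations, allowing several orbits of poles. On the Riemann sphere, the $\mathfrak{sl}_2$ classification is due to Lombardo and Sanders [LS], and Knibbeler [Kn] has given a uniform construction using binary forms.

When $B$ is empty, Theorem 1 also follows from the triviality of $\mathrm{PGL}_2$-bundles on smooth affine complex curves, which goes back to Harder [Ha]. The ramified case belongs to the circle of ideas around parahoric bundles [BS, PR]. None of these results is used below.

### What is new

The main contribution is the proof. One averaging lemma and four short steps replace all the group-by-group constructions, using only the textbook facts in Section 2. The method does not reproduce the closed formulas for bases in [KLO], which the classification does not need.

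To my knowledge, the explicit statement of Theorem 1 in this generality and rows (d) and (e) are also new. Section 5, which is not needed for the classification, answers a question left open in [KLO]: $\mathfrak S_\tau\cong\mathfrak S_{\tau'}$ only if $[\tau]=[\tau']$.

### Sources of the ideas

Step 1 is the counting argument from the proof of Tsen's theorem. Step 4 is Steinitz's argument for modules over a Dedekind domain. Passing from a Borel subalgebra to a Cartan subalgebra and then trivialising is the usual pattern for bundles on affine curves, as in [Ha]. The algebra $\mathfrak L(R,I)$ is the traceless part of a standard Eichler order. The importance of an invariant with eigenvalues $\pm1$ was observed in [LS]. Lemma 3 is an elementary form of the local description in [DKL].

## 2. Standard facts

Every automorphism of $\mathfrak{sl}_2$ is conjugation by a matrix. Hence $\Gamma$ acts on all $2\times2$ matrices, preserving products, traces and determinants. We also use the following facts; see [Mi] and [Hs] for the geometry.

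**(F1) Local coordinates.** The stabiliser of $z_0\in U$ is cyclic, and is trivial for all but finitely many $z_0$. If it has order $n$ and generator $\gamma$, there is a coordinate $t$ centred at $z_0$ with $t\circ\gamma=\zeta t$, where $\zeta$ is a primitive $n$th root of unity. The function $t^n$ is a local coordinate on $Y$.

**(F2) Ideals.** The rings $\mathcal O$ and $R$ are Dedekind domains, being the coordinate rings of the smooth affine curves $U$ and $Y$. The fraction field $K$ of $R$ is the field of $\Gamma$-invariant meromorphic functions on $X$. A nonzero fractional ideal is invertible, and is determined by the least order of its elements at each point. It is generated by two elements, the first of which can be any of its nonzero elements. By the Chinese remainder theorem, finitely many Taylor coefficients of a function in $\mathcal O$ can be prescribed at finitely many points.

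**(F3) Riemann–Roch.** Let $R_m\subset R$ consist of the functions with poles of order at most $m$ at each of the $s\ge1$ punctures of $Y$. Then $\dim R_m=sm+O(1)$ as $m\to\infty$.

**(F4) Square roots of ideal classes.** Every nonzero fractional ideal of $R$ has the form $uP^{-2}$, with $u\in K^\times$ and $P$ a fractional ideal.

To see (F4), add a multiple of a puncture to the divisor of the ideal so that its degree is zero. By the Abel–Jacobi theorem, the degree-zero divisor classes on $X/\Gamma$ form a complex torus, so this class is twice another. Now discard the punctures. In Theorem 2, this torus is either a point or the elliptic curve $T/\Gamma$ itself.

## 3. Proof of Theorem 1

**Lemma 3.** *Let $z_0,\gamma,n,t,\zeta$ be as in (F1), and let $v\in\mathfrak{sl}_2$ and $k\ge0$. Some $M\in\mathfrak A$ has the expansion $M=t^kv+O(t^{k+1})$ at $z_0$ if and only if $\gamma v=\zeta^kv$.*

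*Proof.* For necessity, compare the coefficients of $t^k$ in $M(\gamma z)=\gamma M(z)$.

For sufficiency, choose $\varphi\in\mathcal O$ that equals $t^k+O(t^{k+1})$ at $z_0$ and vanishes to order greater than $k$ at the other points of $\Gamma z_0$. Then
$$M(z)=\frac1n\sum_{\delta\in\Gamma}\varphi(\delta z)\,\delta^{-1}v$$
lies in $\mathfrak A$. Each of the $n$ terms of the sum with $\delta\in\langle\gamma\rangle$ is $t^kv+O(t^{k+1})$, and the other terms are $O(t^{k+1})$. ∎

### Step 1. There is a nonzero $N\in\mathfrak A$ with $\det N=0$.

By Lemma 3, there are $M_1,M_2,M_3\in\mathfrak A$ whose values at some point with trivial stabiliser form a basis of $\mathfrak{sl}_2$. The same holds at nearby points, so the $M_i$ are linearly independent over $R$.

The expression $\det(r_1M_1+r_2M_2+r_3M_3)$ is a quadratic form in $r_1,r_2,r_3$. Its coefficients are invariant, so they lie in $R_{m_0}$ for some $m_0$. It therefore defines a homogeneous quadratic map
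$$R_m\oplus R_m\oplus R_m\longrightarrow R_{2m+m_0}.$$
By (F3), the source has dimension $3sm+O(1)$ and the target has dimension $2sm+O(1)$. A system of homogeneous equations over $\mathbb C$ with more unknowns than equations has a nonzero solution. For large $m$, such a solution gives the required $N=\sum r_iM_i$.

### Step 2. There is $H\in\mathfrak A$ with eigenvalues $\pm1$ at every point of $U$.

Let $(w_1,w_2)^{\mathsf T}$ be a nonzero column of $N$. The ideal $J=w_1\mathcal O+w_2\mathcal O$ is invertible, so there are $y_1,y_2\in J^{-1}$ with $y_1w_1+y_2w_2=1$. The matrix $\Pi=(w_iy_j)_{i,j}$ has entries in $\mathcal O$ and fixes this column. Since $\det N=0$, the other column of $N$ is a meromorphic multiple of this one. Thus
$$\operatorname{tr}\Pi=1,\qquad \Pi N=N.$$

Because $N$ is equivariant, both equations also hold for each translate $z\mapsto\delta^{-1}\big(\Pi(\delta z)\big)$ with $\delta\in\Gamma$. They therefore hold for the average $\overline\Pi$ of these translates, which is equivariant.

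Put $H=2\overline\Pi-1$. Then $H\in\mathfrak A$ and $HN=N$. As $N\neq0$, the function $\det(H-1)$ vanishes identically. So every $H(z)$ has the eigenvalue $1$, and its other eigenvalue is $-1$ because its trace is zero.

### Step 3. The root decomposition and its bracket.

Each $H(z)$ is conjugate to $h$, so $D=\operatorname{ad}H$ satisfies $D(D^2-4)=0$. Hence
$$\mathfrak A=\mathfrak A_+\oplus\mathfrak A_0\oplus\mathfrak A_-,$$
where $D$ acts on the summands by $2,0,-2$. The projection onto $\mathfrak A_\pm$ is $\frac18D(D\pm2)$.

An element $M\in\mathfrak A_0$ is pointwise a multiple of $H$, so $M=\frac12\operatorname{tr}(MH)\,H$. Thus $\mathfrak A_0=RH$. By the Jacobi identity, $[\mathfrak A_+,\mathfrak A_-]=I'H$ for some ideal $I'\subset R$. We claim that $I'=I$.

Fix $z_0\in U$ and use the notation of (F1). Let $v_\pm$ span the $\pm2$ eigenlines of $\operatorname{ad}H(z_0)$ in $\mathfrak{sl}_2$. Since $\gamma$ fixes $H(z_0)$, it preserves these lines, so
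$$\gamma v_\pm=\zeta^{k_\pm}v_\pm\quad\text{with}\quad 0\le k_\pm<n.$$
The bracket $[v_+,v_-]$ is a nonzero multiple of $H(z_0)$, so $n$ divides $k_++k_-$. If $n>1$, then $\gamma$ acts nontrivially on $\mathfrak{sl}_2$, so $k_+$ and $k_-$ are not both zero. Therefore
$$k_++k_-=\begin{cases}0&\text{if }n=1,\\ n&\text{if }n>1.\end{cases}\tag{1}$$

The leading coefficient at $z_0$ of a nonzero element of $\mathfrak A_\pm$ is a multiple of $v_\pm$. By Lemma 3, the order of that element is congruent to $k_\pm$ modulo $n$, and hence is at least $k_\pm$. Conversely, Lemma 3 gives an element of $\mathfrak A$ with leading term $t^{k_\pm}v_\pm$. Its projection to $\mathfrak A_\pm$ has the same leading term, because $H=H(z_0)+O(t)$.

It follows that the least order in $t$ of an element of $I'$ is $k_++k_-$. The local coordinate on $Y$ is $t^n$. So by (1), the least order of $I'$ on $Y$ is $1$ at the points of $B$ and $0$ elsewhere. By (F2), $I'=I$.

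### Step 4. Straightening the root spaces.

Choose nonzero $E\in\mathfrak A_+$ and $F\in\mathfrak A_-$, and rescale $F$ by an element of $K^\times$ so that $[E,F]=H$. Every element of $\mathfrak A_+$ is $E$ times a meromorphic function, and equivariance forces that function to lie in $K$. The same applies to $\mathfrak A_-$ and $F$. By Step 3,
$$\mathfrak A=J_+E\oplus RH\oplus J_-F,\qquad J_+J_-=I,$$
for nonzero $R$-submodules $J_\pm\subset K$. These are fractional ideals, since $J_+J_-\subset R$.

By (F4), write $J_+=uP^{-2}$. Replace $(E,F)$ by $(uE,u^{-1}F)$, and then identify $E,H,F$ with $e,h,f$. This gives
$$\mathfrak A\cong\mathfrak M_P:=P^{-2}e\oplus Rh\oplus IP^2f\ \subset\ \mathfrak{sl}_2(K).$$
We have $\mathfrak M_R=\mathfrak L(R,I)$. If $R=\mathbb C[x]$, we can take $P=R$ and the proof is complete. In general, we show that $\mathfrak M_P$ is conjugate to $\mathfrak M_R$.

Let $Q$ be either $R$ or $I$. A matrix $\alpha e+\beta h+\kappa f$ preserves the module of column vectors $P^{-1}\oplus QP$ exactly when
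$$\alpha\in Q^{-1}P^{-2},\qquad \beta\in R,\qquad \kappa\in QP^2.$$
Hence $\mathfrak M_P$ consists of the traceless matrices that preserve $P^{-1}\oplus QP$ for both choices of $Q$.

Choose $0\ne c\in IP$. By (F2), there is $d\in P$ with $cR+dR=P$, and then there are $a,b\in P^{-1}$ with $ad-bc=1$. Put
$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad g^{-1}=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}.$$
For both choices of $Q$ we have $c\in QP$, and the entries show that
$$g(R\oplus Q)\subset P^{-1}\oplus QP,\qquad g^{-1}(P^{-1}\oplus QP)\subset R\oplus Q.$$
So both inclusions are equalities, and $g^{-1}\mathfrak M_P\,g=\mathfrak M_R$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

By Theorem 1, it remains to identify $Y$ and $B$, and to recognise the Onsager algebra.

### The Onsager algebra

The algebra $\mathfrak O$ has basis $A_k$ $(k\in\mathbb Z)$ and $G_m$ $(m\ge1)$, with brackets
$$[A_k,A_l]=4G_{k-l},\qquad [A_k,G_m]=2(A_{k-m}-A_{k+m}),\qquad [G_m,G_{m'}]=0,$$
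where $G_{-m}=-G_m$ and $G_0=0$. Following Roan [Ro], these relations are satisfied by
$$A_k=2(z^ke+z^{-k}f),\qquad G_m=(z^m-z^{-m})h.$$

These matrices form a basis of the automorphic Lie algebra on $U=\mathbb C^\times$ for the involution $z\mapsto z^{-1}$, $e\leftrightarrow f$, $h\mapsto-h$. Here $R=\mathbb C[x]$ with $x=(z+2+z^{-1})/4$, and $B=\{0,1\}$. Theorem 1 gives
$$\mathfrak O\cong\mathfrak L_{x(x-1)},\tag{2}$$
which recovers [KLV, Theorem 2.5].

### The quotient of the torus

Every $\gamma\in\Gamma$ has the form $z\mapsto\varepsilon(\gamma)z+b_\gamma$. If $\varepsilon(\gamma)\ne1$, it has a fixed point, whereas a nontrivial translation has none. So $t(\Gamma)$ is the kernel of the homomorphism $\varepsilon:\Gamma\to\mathbb C^\times$, whose image is cyclic of order $\ell$. Identify $T'=T/t(\Gamma)$ with $\mathbb C/(\mathbb Z+\mathbb Z\tau)$, preserving the origin, and let $\wp$ be its Weierstrass function.

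**Case (a).** If $\ell=1$, then $\Gamma$ acts freely, $B$ is empty and $Y=T'\setminus\{0\}$. Thus $I=R=\mathbb C[\wp,\wp']\cong\mathbb C[x,y]/(y^2-p_\tau)$, and $\mathfrak A\cong\mathfrak C_\tau$.

Now let $\ell>1$. Let $n_1,\dots,n_r\ge2$ be the orders of the stabilisers over the branch points of the unpunctured map $T\to T/\Gamma$. The map $\varepsilon$ is injective on each stabiliser, so each $n_i$ divides $\ell$. An element whose image generates $\varepsilon(\Gamma)$ has a fixed point, so some $n_i$ equals $\ell$. The Riemann–Hurwitz formula reads
$$\sum_{i=1}^r\Big(1-\frac1{n_i}\Big)=2-2\operatorname{genus}(T/\Gamma).$$

The left side is positive, so $T/\Gamma$ is a sphere and the sum is $2$. Each term lies in $[\frac12,1)$. Hence $r=4$ if all $n_i$ equal $2$, and $r=3$ otherwise. That is, $r=4$ if $\ell=2$, and $r=3$ if $\ell\ge3$.

The curve $Y$ is this sphere minus the image of $0$. So $R=\mathbb C[x]$ and
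$$\mathfrak A\cong\mathfrak L_p,\qquad p=\prod_{b\in B}(x-b).$$
Moreover, $|B|=r-1$ if $0$ has nontrivial stabiliser, and $|B|=r$ otherwise. This gives all the branch point counts in the table and proves **case (e)**. In the other cases we only have to choose the coordinate $x$.

**Case (b).** Choose $x$ so that $B=\{0,1\}$. Then $\mathfrak A\cong\mathfrak O$ by (2).

**Case (c).** The group $\Gamma$ is generated by $t(\Gamma)$ and $z\mapsto-z$. Hence $T/\Gamma=T'/\{\pm1\}$, and we can take $x=\wp$. Since $T\to T'$ is unramified, $B$ consists of the values of $\wp$ at the three nonzero half-periods. These are the roots of $p_\tau$, so $\mathfrak A\cong\mathfrak S_\tau$.

**Case (d).** The double cover of the sphere branched at $B\cup\{\infty\}$ is an elliptic curve, of modulus $[\tau']$. Putting it in Weierstrass form by an affine change of $x$ makes $B$ the set of roots of $p_{\tau'}$. So $\mathfrak A\cong\mathfrak S_{\tau'}$. ∎

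## 5. The isomorphism problem

The following is a standard centroid argument. The case of current algebras, $I=R$, is in [FS].

**Proposition 4.** *The abelianisation of $\mathfrak L(R,I)$ has dimension $|B|$. Two algebras $\mathfrak L(R_1,I_1)$ and $\mathfrak L(R_2,I_2)$ as in Theorem 1 are isomorphic over $\mathbb C$ if and only if some $\mathbb C$-algebra isomorphism $R_1\to R_2$ carries $I_1$ onto $I_2$. In particular, $\mathfrak S_\tau\cong\mathfrak S_{\tau'}$ if and only if $[\tau]=[\tau']$.*

*Proof.* Let $\mathfrak L=\mathfrak L(R,I)$. We have $[\mathfrak L,\mathfrak L]=Re\oplus Ih\oplus If$. The abelianisation is therefore $R/I$, of dimension $|B|$.

The centroid of $\mathfrak L$ is the algebra of $\mathbb C$-linear maps $\phi:\mathfrak L\to\mathfrak L$ with $\phi[v,w]=[\phi v,w]=[v,\phi w]$ for all $v,w$. It contains $R$, acting by multiplication. Conversely, if $\phi$ is in the centroid, then $[\phi h,h]=0$, so $\phi h=rh$ for some $r\in R$. The map $\psi=\phi-r$ kills $h$, and hence also $e=\frac12[h,e]$. Every $\psi v$ then commutes with both $h$ and $e$, and so is zero.

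Thus the complex Lie algebra $\mathfrak L$ determines $R$ as its centroid, and $I$ as the annihilator in $R$ of its abelianisation. This proves the "only if" part of the criterion. The "if" part is immediate.

Finally, the automorphisms of $\mathbb C[x]$ are affine substitutions, and the roots of each of $p_\tau$ and $p_{\tau'}$ sum to zero. So $\mathfrak S_\tau\cong\mathfrak S_{\tau'}$ if and only if the two sets of roots differ by a factor $\lambda\in\mathbb C^\times$. This says that $g_2(\tau')=\lambda^2g_2(\tau)$ and $g_3(\tau')=\lambda^3g_3(\tau)$. Such a $\lambda$ exists exactly when $j(\tau)=j(\tau')$, that is, when $[\tau]=[\tau']$. ∎

In particular, the algebras in row (e) are not isomorphic to any of $\mathfrak C_\tau$, $\mathfrak O$, $\mathfrak S_\tau$. In row (d), conjugating the action by translations moves the puncture to any non-branch point of $T/\Gamma$ without changing $[\tau]$. The cross-ratio of the puncture and the three branch points then takes every value other than $0,1,\infty$. So every class $[\tau']$ occurs on the same torus, and different classes give non-isomorphic algebras.
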